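\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of well-posedness for Benjamin--Ono]{A short proof of sharp well-posedness\\ for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Benjamin--Ono equation is globally well-posed in $H^s$ for $s>-\frac12$, a theorem of G\'erard--Kappeler--Topalov on the circle and of Killip--Laurens--Vi\c{s}an on the line. The Lax pair is placed in a family indexed by a frequency cutoff. Differentiating the associated unitary propagators with respect to this cutoff lets us compare two smooth solutions directly in terms of their initial data. One argument covers both geometries and every $s>-\frac12$, and it gives an explicit modulus of continuity for the flow.
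\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

The Benjamin--Ono equation
\begin{equation}\tag{BO}\label{BO}
\partial_t q = |D|q' - 2qq', \qquad D=-i\partial_x,
\end{equation}
is a model for long internal waves in deep water \cite{Benjamin,DavisAcrivos,Ono}. The unknown $q$ is real-valued, and $x$ ranges over the line $\R$ or the circle $\T=\R/\Z$. The symmetry $q\mapsto\lambda q(\lambda^2t,\lambda x)$ singles out $s=-\frac12$ as the critical exponent on the Sobolev scale.

We take the classical theory of smooth solutions as our starting point. Let $H^\infty=\bigcap_k H^k$. In either geometry, every real-valued $q^0\in H^\infty$ is the initial value of a unique solution of \eqref{BO} that belongs to $C^1(\R;H^k)$ for all $k$; see \cite{ABFS}, and also \cite{Iorio,Saut}. These will be called \emph{smooth solutions}. No other result about \eqref{BO} is assumed in this paper, whose purpose is to give a short proof of the main theorem of \cite{KLV}.

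\begin{theorem}\label{T:main}
Let $s>-\frac12$. On both $\R$ and $\T$, the equation \eqref{BO} is globally well-posed in $H^s$. That is, the map taking real $H^\infty$ data to smooth solutions has a unique extension to real $H^s$ data that is continuous into $C([-T,T];H^s)$ for every $T>0$. In particular, the solution depends continuously on time and initial data jointly.
\end{theorem}

Well-posedness is known to fail for $s<-\frac12$ on the line \cite{BiagioniLinares} and for $s\leq-\frac12$ on the circle \cite{GKT}.

We deduce Theorem~\ref{T:main} from an estimate for smooth solutions. Here and below, $\Pi_\xi=1_{[\xi,\infty)}(D)$ is the projection onto frequencies that are at least $\xi$.

\begin{theorem}[Stability]\label{T:stab}
Given $s>-\frac12$ and $A>0$, there is a constant $C=C(s,A)$ with the following property. Let $q$ and $\wt q$ be smooth solutions whose initial data have $H^s$ norm at most $A$, and put $\delta=\|q(0)-\wt q(0)\|_{H^s}$. Then
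\begin{equation}\label{stab}
\|q(t)-\wt q(t)\|_{H^s}\leq C\Bigl[\delta+N\sqrt{|t|\delta}+\|\Pi_N q(0)\|_{H^s}\Bigr]
\end{equation}
for all $t\in\R$ and $N\geq1$.
\end{theorem}

The last term makes the modulus of continuity depend on the profile of $q(0)$ and not only on its norm. Some such dependence is unavoidable, since the flow is in general not uniformly continuous on bounded sets \cite{KochTzvetkov}.

\subsection{Earlier work on well-posedness}
Energy methods reach $s>\frac32$; see \cite{ABFS,Iorio}. Tao \cite{Tao} introduced a gauge transformation and used it to treat $H^1(\R)$. In combination with Bourgain spaces, this gauge led to well-posedness in $L^2$, proved by Ionescu and Kenig \cite{IonescuKenig} on the line and by Molinet \cite{Molinet} on the circle. Simpler proofs at this regularity were later found in \cite{IfrimTataru,MolinetPilod}.

The results below $L^2$ use complete integrability. Talbut \cite{Talbut} obtained a priori bounds for $-\frac12<s<0$. G\'erard, Kappeler, and Topalov \cite{GKT} proved Theorem~\ref{T:main} on the circle by extending the Birkhoff coordinates of \cite{GK} to negative regularity. A logarithmic refinement at the endpoint appears in \cite{GT}.

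Killip, Laurens, and Vi\c{s}an \cite{KLV} proved Theorem~\ref{T:main} in both geometries, and theirs is the only earlier proof that we know for the line. It follows the method of commuting flows from \cite{KV}. They construct regularized Hamiltonian flows, show that these commute with \eqref{BO} and preserve equicontinuity, and change unknown by a nonlinear diffeomorphism. In the new unknown they then exhibit the cancellations that make the regularized vector fields converge. This handles $-\frac12<s<0$; for $s\geq0$ they appeal to the results above.

\subsection{The Lax structure and the explicit formula}
The Lax pair for \eqref{BO} goes back to \cite{BockKruskal,Nakamura}. It acts on the Hardy space $L^2_+=\Pi_0L^2$, with Lax operator $\cL=D-\Pi_0q\Pi_0$. For the partner $\cP$ chosen in \cite{KLV,Wu}, smooth solutions satisfy both
\[
\partial_t\cL=[\cP,\cL] \qtq{and} \partial_tq_+=\cP q_+, \qtq{where} q_+=\Pi_0q.
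\]
The importance of the second identity was stressed in \cite{KLV}. It says that the unitary propagator $U(t)$ generated by $\cP$ carries $q_+(0)$ to $q_+(t)$. Well-posedness is therefore a question about how $U(t)$ depends on the solution. Duhamel's formula in time does not answer it, because $\cP$ contains a derivative and depends on the solution at later times.

G\'erard \cite{Gerard} discovered that conjugating frequency shifts by the Lax propagator produces operators that depend only on $t$ and $\cL(0)$. From this he derived an explicit formula for $q(t)$ in terms of $q(0)$; see \cite[\S6]{KLV} for an extension to the hierarchy and \cite{GGM} for a survey. Formulas of this kind have been used to prove well-posedness for Calogero--Moser models \cite{Badreddine,KLV2} and for half-wave maps \cite{GL}, and to prove convergence of approximations to \eqref{BO} in \cite{ACD,AL}.

On the line, G\'erard's formula involves the resolvent of a non-selfadjoint operator and the boundary value of a Fourier transform, both of which are delicate for rough data. Chen \cite{Chen} extended it to $L^2(\R)$. Below $L^2$, Pan and Tian \cite{PanTian} state it for the solutions constructed in \cite{KLV}, as a limit along smooth approximations.

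\subsection{Moving the cutoff}
We use G\'erard's mechanism in a different form. Replacing $\Pi_0$ by $\Pi_\xi$ gives a Lax pair $(\cL_\xi,\cP_\xi)$ and a propagator $U_\xi(t)$ for each real $\xi\geq0$. These pairs are linked by the identity $\partial_\xi\cP_\xi=-2i\cL_\xi$. It implies that the propagators of two solutions $q$ and $\wt q$ obey
\begin{equation}\label{key intro}
\partial_\xi\bigl[\wt U_\xi(t)U_\xi(t)^*\bigr]=2it\,\wt U_\xi(t)\,\Pi_\xi\bigl[\wt q(0)-q(0)\bigr]\Pi_\xi\,U_\xi(t)^*.
\end{equation}
The difference that appears on the right is that of the \emph{initial data}. Moreover, $U_N(t)$ and $\wt U_N(t)$ agree at frequencies below $N$, where neither feels the potential. Integrating \eqref{key intro} over $0\leq\xi\leq N$ thus compares $U_0(t)$ with $\wt U_0(t)$.

To turn this into \eqref{stab}, we need only bound the propagators on Sobolev spaces. For this we measure regularity with the Lax operator, a familiar device (see, for example, \cite{GK,GKT}), and run a continuity argument with a large parameter $\kappa$, as in \cite{KLV,KVZ,Talbut}.

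The new ingredients are the family indexed by $\xi$ and the comparison \eqref{key intro}. They remove the need for a gauge transformation, auxiliary Hamiltonian flows, Birkhoff coordinates, and compactness or equicontinuity arguments. The Lax operator is only ever used with a smooth potential. The one estimate on products that we need is proved in Section~\ref{S:prelim}. Section~\ref{S:Lax} contains the algebra, Section~\ref{S:bounds} the bounds on the propagators, and Section~\ref{S:GWP} the proofs of the two theorems.

\section{Notation and preliminaries}\label{S:prelim}

We write $\langle g,f\rangle=\int\overline gf\,dx$ and $\wh f(a)=\int e^{-iax}f(x)\,dx$. Frequencies are denoted by $a,b$. They carry the measure $\frac{da}{2\pi}$ in the case of the line, and counting measure on $2\pi\Z$ in the case of the circle. The letters $\xi,\eta,\zeta$ denote cutoffs. In both geometries these range over all of $[0,\infty)$, with Lebesgue measure. Note that $\xi\mapsto\Pi_\xi$ is strongly continuous on $L^2$ at each $\xi\notin2\pi\Z$.

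For $\sigma\in\R$ and $\kappa\geq1$, let
\[
\|f\|_{\sigma,\kappa}=\|w(D)^\sigma f\|_{L^2}, \qtq{where} w(a)=1+|a|/\kappa.
\]
The $H^\sigma$ norm is the case $\kappa=1$, and every other $\kappa$ gives an equivalent norm. We put $f_+=\Pi_0f$, $f_-=f-f_+$, and $H^\sigma_+=\Pi_0H^\sigma$. The $L^2$ pairing makes $H^\sigma_+$ and $H^{-\sigma}_+$ dual to one another, isometrically for each $\kappa$. If $q$ is real-valued, then
\begin{equation}\label{real}
\|q\|_{\sigma,\kappa}\leq2\|q_+\|_{\sigma,\kappa}.
\end{equation}

The following is the standard Sobolev product estimate, with the dependence on $\kappa$ recorded.

\begin{lemma}\label{L:prod}
For each $s>-\frac12$ there is a constant $C_s$ such that
\begin{equation}\label{prod}
\|gf\|_{\sigma,\kappa}\leq C_s\sqrt\kappa\,\|g\|_{s,\kappa}\|f\|_{\sigma+1,\kappa}
\end{equation}
for all $-\frac12\leq\sigma\leq s$, all $\kappa\geq1$, and all $f,g\in H^\infty$.
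\end{lemma}

\begin{proof}
Set $(\sigma_1,\sigma_2,\sigma_3)=(s,\sigma+1,-\sigma)$. By duality and Plancherel, it is enough to show that
\[
\iint_{a_1+a_2+a_3=0}\ \prod_{j=1}^3\frac{F_j(a_j)}{w(a_j)^{\sigma_j}}\lesssim_s\sqrt\kappa\,\prod_{j=1}^3\|F_j\|_{L^2}
\]
for nonnegative $F_j$. The three exponents add up to $s+1$, and any two of them have nonnegative sum. Consider the region where $|a_k|$ is the smallest of the three moduli. There the other two weights are within a factor of two of each other and are no smaller than $w(a_k)$. Hence $\prod_jw(a_j)^{\sigma_j}\gtrsim_sw(a_k)^{s+1}$. By two applications of Cauchy--Schwarz, this region contributes at most a constant times
\[
\|w^{-s-1}F_k\|_{L^1}\prod_{j\neq k}\|F_j\|_{L^2}\leq\|w^{-s-1}\|_{L^2}\prod_{j=1}^3\|F_j\|_{L^2}.
\]
Finally, $\|w^{-s-1}\|_{L^2}^2\lesssim_s\kappa$ because $2s+2>1$ and $\kappa\geq1$.
\end{proof}

\section{A family of Lax pairs}\label{S:Lax}

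Throughout this section, $q$ is a smooth solution. For $\xi\geq0$ and $g\in H^\infty$, let $\cT_\xi(g)$ be the operator $f\mapsto\Pi_\xi(g\,\Pi_\xi f)$. It is bounded on every $H^k_+$, and it is selfadjoint on $L^2_+$ when $g$ is real. Define
\begin{equation}\label{LBP}
\cL_\xi=D-\xi-\cT_\xi(q),\qquad \cB_\xi=i\cT_\xi(|D|q)-i\cT_\xi(q)^2,\qquad \cP_\xi=i\cL_\xi^2+\cB_\xi.
\end{equation}
These operators depend on time through $q(t)$. On $H^\infty_+$, the first is symmetric and the other two are antisymmetric.

When $\xi=0$, the first two identities in the next lemma are the known ones recalled in the introduction. The third relates different cutoffs.

\begin{lemma}\label{L:alg}
For all $\xi,\eta\geq0$, we have
\begin{align}
\partial_t\cL_\xi&=[\cB_\xi,\cL_\xi],\label{Lax}\\
\partial_tq_+&=\cP_0q_+,\label{q dot}\\
\cP_\xi-\cP_\eta&=2i\int_\xi^\eta\cL_\zeta\,d\zeta.\label{P diff}
\end{align}
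The operator identities are understood as applied to elements of $H^\infty_+$.
\end{lemma}

\begin{proof}
Abbreviate $\cT=\cT_\xi$. The product rule gives $i[D,\cT(g)]=\cT(g')$. Multiplication by $q_+'$ can only raise frequencies and multiplication by $q_-'$ can only lower them, so
\[
\cT(q)\cT(q_+')=\cT(qq_+') \qtq{and} \cT(q_-')\cT(q)=\cT(qq_-').
\]
Since $q'\pm i|D|q=2q_\pm'$, it follows that
\begin{align*}
[\cB_\xi,\cL_\xi]&=-\cT(|D|q')+\cT(q')\cT(q)+\cT(q)\cT(q')-i\bigl[\cT(|D|q),\cT(q)\bigr]\\
&=-\cT(|D|q')+2\cT(q_-')\cT(q)+2\cT(q)\cT(q_+')\\
&=-\cT\bigl(|D|q'-2qq'\bigr).
\end{align*}
In view of \eqref{BO}, this is \eqref{Lax}.

When the square in \eqref{LBP} is expanded, the terms quadratic in $q$ cancel:
\begin{equation}\label{P expanded}
\cP_\xi=i(D-\xi)^2-i\Bigl\{(D-\xi)\cT(q)+\cT(q)(D-\xi)-\cT(|D|q)\Bigr\}.
\end{equation}
For $\xi=0$ this reads $\cP_0f=|D|f'-2\Pi_0(qf'+q_-'f)$. Taking $f=q_+$ and using $\Pi_0(q_-'q_+)=\Pi_0(q_-'q)$, we get \eqref{q dot}.

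In Fourier variables, $\cT_\zeta(q)$ has kernel $\wh q(a-b)1_{\{\zeta\leq\min(a,b)\}}$. The operator in braces in \eqref{P expanded} therefore has kernel
\[
\bigl(a+b-2\xi-|a-b|\bigr)\,\wh q(a-b)1_{\{\xi\leq\min(a,b)\}}=2\int_\xi^\infty\wh q(a-b)1_{\{\zeta\leq\min(a,b)\}}\,d\zeta.
\]
In other words,
\[
\cP_\xi=i(D-\xi)^2-2i\int_\xi^\infty\cT_\zeta(q)\,d\zeta,
\]
and \eqref{P diff} follows by subtraction.
\end{proof}

Although $\cP_\xi$ is unbounded, its propagator is easily built from that of the bounded operator $\cB_\xi$, which is the one used in \cite{Gerard} when $\xi=0$. For another construction of $U_0$ on the line, see \cite{BKV}.

\begin{proposition}[Propagators]\label{P:U}
For each $\xi\geq0$ there are unitary operators $U_\xi(t)$ on $L^2_+$, with $U_\xi(0)=1$, that map $H^\infty_+$ onto itself. For $f\in H^\infty_+$, the curve $U_\xi(t)f$ is $C^1$ in every $H^k_+$ and satisfies $\partial_tU_\xi(t)f=\cP_\xi(t)U_\xi(t)f$. Moreover,
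\begin{align}
\cL_\xi(t)U_\xi(t)&=U_\xi(t)\cL_\xi(0)\quad\text{on $H^\infty_+$},\label{intertwine}\\
q_+(t)&=U_0(t)q_+(0),\label{transport}\\
U_\xi(t)(1-\Pi_\xi)&=e^{it(D-\xi)^2}(1-\Pi_\xi).\label{free}
\end{align}
\end{proposition}

\begin{proof}
On each $H^k_+$, the operators $\cB_\xi(t)$ are bounded and depend continuously on $t$ in norm. The linear ODE $\partial_tG=\cB_\xi G$ with $G(0)=1$ thus has a solution that is invertible on each $H^k_+$. It is unitary on $L^2_+$ because $\cB_\xi$ is antisymmetric. By \eqref{Lax}, $G(t)^{-1}\cL_\xi(t)G(t)$ does not depend on $t$.

The operator $\cL_\xi(0)$ is selfadjoint with domain $H^1_+$. It differs from $D$ by an operator that is bounded on every $H^k_+$, so by induction the domain of its $k$th power is $H^k_+$, with an equivalent graph norm. Hence $e^{it\cL_\xi(0)^2}$ is a strongly continuous group on each $H^k_+$. We set
\[
U_\xi(t)=G(t)\,e^{it\cL_\xi(0)^2}.
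\]
This has the stated regularity and satisfies \eqref{intertwine}. Consequently,
\[
\partial_tU_\xi f=\cB_\xi U_\xi f+iU_\xi\cL_\xi(0)^2f=\cP_\xi U_\xi f.
\]

By \eqref{q dot} and the antisymmetry of $\cP_0$, the pairing $\langle U_0(t)f,q_+(t)\rangle$ is constant for every $f\in H^\infty_+$. This proves \eqref{transport}. Lastly, $\cL_\xi$ and $\cB_\xi$ commute with $\Pi_\xi$, and on the range of $1-\Pi_\xi$ they equal $D-\xi$ and $0$, respectively. This proves \eqref{free}.
\end{proof}

We can now differentiate with respect to the cutoff.

\begin{proposition}[Dependence on the cutoff]\label{P:xi}
Let $t\in\R$ and $f\in H^\infty_+$. The map $\xi\mapsto U_\xi(t)^*f$ is continuous from $[0,\infty)$ to $L^2_+$. It is differentiable at every $\xi\notin2\pi\Z$, with
\begin{equation}\label{d xi}
\partial_\xi U_\xi(t)^*f=2it\,\cL_\xi(0)\,U_\xi(t)^*f.
\end{equation}
\end{proposition}

\begin{proof}
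Fix $\xi\geq0$ and put $h=U_\xi(t)^*f\in H^\infty_+$. For $\eta\geq0$ and $g\in H^\infty_+$,
\[
\partial_\tau\bigl\langle U_\eta(\tau)g,\,U_\xi(\tau)h\bigr\rangle=\bigl\langle U_\eta(\tau)g,\,[\cP_\xi(\tau)-\cP_\eta(\tau)]U_\xi(\tau)h\bigr\rangle.
\]
We integrate from $0$ to $t$ and apply \eqref{P diff}. As $g$ is arbitrary, the result is
\begin{equation}\label{Duhamel}
U_\eta(t)^*f-U_\xi(t)^*f=2i\int_0^tU_\eta(\tau)^*\int_\xi^\eta\cL_\zeta(\tau)U_\xi(\tau)h\,d\zeta\,d\tau.
\end{equation}
The functions $\cL_\zeta(\tau)U_\xi(\tau)h$ are bounded in $L^2$ for $\zeta$ and $\tau$ in bounded sets, so the right side is $O(|\eta-\xi|)$ in $L^2$ as $\eta\to\xi$. This proves continuity. Since $t$ and $f$ were arbitrary, unitarity and density show that $\eta\mapsto U_\eta(\tau)^*$ is strongly continuous on $L^2_+$ for every $\tau$.

Now suppose $\xi\notin2\pi\Z$, so that $\zeta\mapsto\cL_\zeta(\tau)U_\xi(\tau)h$ is $L^2$-continuous at $\zeta=\xi$. Divide \eqref{Duhamel} by $\eta-\xi$ and let $\eta\to\xi$. By dominated convergence and \eqref{intertwine}, the right side converges in $L^2$ to
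\[
2i\int_0^tU_\xi(\tau)^*\cL_\xi(\tau)U_\xi(\tau)h\,d\tau=2it\,\cL_\xi(0)h.\qedhere
\]
\end{proof}

\begin{remark}
Equation \eqref{d xi} is a differential form of G\'erard's identity for the shift. To see this on the circle, let $S$ denote multiplication by $e^{2\pi ix}$. Then $\cL_{2\pi}S=S\cL_0$ and $U_{2\pi}S=SU_0$, while $\cL_\xi=\cL_{2\pi}+2\pi-\xi$ for $0<\xi\leq2\pi$. Solving \eqref{d xi} across this interval gives
\[
U_0(t)^*S\,U_0(t)=S\,e^{-4\pi it(\cL_0(0)+\pi)},
\]
which is the relation behind the periodic formula in \cite{Gerard}. We will not use it.
\end{remark}

\section{Bounds on the propagators}\label{S:bounds}

By \eqref{intertwine}, a bound on $q(t)$ gives a bound on the propagators. By \eqref{transport}, a bound on the propagators gives a bound on $q(t)$. A large choice of $\kappa$ closes this loop.

\begin{proposition}\label{P:bound}
Given $s>-\frac12$ and $A>0$, there is a constant $C=C(s,A)$ such that every smooth solution with $\|q(0)\|_{H^s}\leq A$ satisfies
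\begin{equation}\label{bound}
\|U_\xi(t)f\|_{H^\sigma}+\|U_\xi(t)^*f\|_{H^\sigma}\leq C\|f\|_{H^\sigma}
\end{equation}
for all $-\frac12\leq\sigma\leq s+1$, $\xi\geq0$, $t\in\R$, and $f\in H^\infty_+$.
\end{proposition}

\begin{proof}
Let $K=3^{s+2}$ and let $C_s$ be as in Lemma~\ref{L:prod}. We have $\|q(0)\|_{s,\kappa}\leq\kappa^{\max(0,-s)}A$, and the exponent here is less than $\frac12$. So we may fix $\kappa\geq1$, depending only on $s$ and $A$, such that
\begin{equation}\label{kappa}
2KC_s\|q(0)\|_{s,\kappa}\leq\tfrac14\sqrt\kappa.
\end{equation}
Call a time $t$ \emph{good} if $C_s\|q(t)\|_{s,\kappa}\leq\frac12\sqrt\kappa$. The good times form a closed set containing $0$.

Given $\xi\geq0$, consider the operator on $H^\infty_+$ defined by
\[
M(t)=\kappa^{-1}\bigl[\cL_\xi(t)+\xi+\kappa\bigr]=w(D)-\kappa^{-1}\cT_\xi(q(t)).
\]
If $t$ is good, then \eqref{prod} gives $\|\kappa^{-1}\cT_\xi(q(t))f\|_{\sigma,\kappa}\leq\frac12\|f\|_{\sigma+1,\kappa}$ for $-\frac12\leq\sigma\leq s$. Therefore
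\begin{align}
\tfrac12\|f\|_{\frac12,\kappa}^2&\leq\langle f,M(t)f\rangle\leq\tfrac32\|f\|_{\frac12,\kappa}^2,\label{form}\\
\tfrac12\|f\|_{\sigma+1,\kappa}&\leq\|M(t)f\|_{\sigma,\kappa}\leq\tfrac32\|f\|_{\sigma+1,\kappa} \qtq{for} -\tfrac12\leq\sigma\leq s.\label{elliptic}
\end{align}

Fix a good time $t$ and write $U=U_\xi(t)$. By \eqref{intertwine},
\[
M(t)U=UM(0) \qtq{and} M(0)U^*=U^*M(t).
\]
Let $K_\sigma$ be the larger of the operator norms of $U$ and $U^*$ with respect to $\|\cdot\|_{\sigma,\kappa}$. Since $\langle Uf,M(t)Uf\rangle=\langle f,M(0)f\rangle$, applying \eqref{form} at times $0$ and $t$ gives $K_{1/2}\leq\sqrt3$. By duality $K_{-1/2}\leq\sqrt3$, and by interpolation $K_\sigma\leq\sqrt3$ for $|\sigma|\leq\frac12$. Next, for $-\frac12\leq\sigma\leq s$, \eqref{elliptic} gives
\[
\|Uf\|_{\sigma+1,\kappa}\leq2\|M(t)Uf\|_{\sigma,\kappa}=2\|UM(0)f\|_{\sigma,\kappa}\leq3K_\sigma\|f\|_{\sigma+1,\kappa},
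\]
and likewise for $U^*$. Thus $K_{\sigma+1}\leq3K_\sigma$. Any $\sigma\in[-\frac12,s+1]$ is reached from $[-\frac12,\frac12]$ in at most $s+\frac32$ such steps. Hence, at every good time and for every $\xi\geq0$,
\begin{equation}\label{K}
K_\sigma\leq K \qtq{for} -\tfrac12\leq\sigma\leq s+1.
\end{equation}

Now take $\xi=0$ and $\sigma=s$. Combining \eqref{real}, \eqref{transport}, \eqref{K}, and \eqref{kappa}, we see that every good time satisfies the stronger inequality
\[
C_s\|q(t)\|_{s,\kappa}\leq2KC_s\|q(0)\|_{s,\kappa}\leq\tfrac14\sqrt\kappa.
\]
So the set of good times is also open, and all times are good. As $\kappa$ depends only on $s$ and $A$, \eqref{bound} follows from \eqref{K}.
\end{proof}

In particular, $\|q(t)\|_{H^s}\lesssim_{s,A}\|q(0)\|_{H^s}$ for all $t$. For $-\frac12<s<0$, such a bound was first proved in \cite{Talbut}.

\section{Well-posedness}\label{S:GWP}

Let $s$, $A$, $q$, $\wt q$, and $\delta$ be as in Theorem~\ref{T:stab}. Operators built from $\wt q$ carry a tilde. Implicit constants in this section depend only on $s$ and $A$.

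\begin{proposition}[Comparison of propagators]\label{P:compare}
For all $t\in\R$ and $f\in H^\infty_+$,
\begin{equation}\label{compare}
\bigl\|[\wt U_0(t)-U_0(t)]f\bigr\|_{H^s}\lesssim\sqrt{|t|\delta}\,\|f\|_{H^{s+1}}.
\end{equation}
\end{proposition}

\begin{proof}
We omit $t$ from the propagators and set $V_\xi=\wt U_\xi U_\xi^*$. Let $g\in H^\infty_+$. By Proposition~\ref{P:xi}, the function $\xi\mapsto\langle g,V_\xi f\rangle=\langle\wt U_\xi^*g,U_\xi^*f\rangle$ is continuous, and for $\xi\notin2\pi\Z$ its derivative is
\[
2it\,\bigl\langle\wt U_\xi^*g,\,[\cL_\xi(0)-\wt\cL_\xi(0)]U_\xi^*f\bigr\rangle=2it\,\bigl\langle g,\,\wt U_\xi\,\cT_\xi\bigl(\wt q(0)-q(0)\bigr)U_\xi^*f\bigr\rangle.
\]
This is \eqref{key intro}. By Proposition~\ref{P:bound}, $U_\xi^*$ is bounded on $H^{s+1}_+$ and $\wt U_\xi$ is bounded on $H^s_+$. By \eqref{prod} with $\sigma=s$ and $\kappa=1$, the operator between them maps $H^{s+1}_+$ to $H^s_+$ with norm at most $C_s\delta$. The derivative is therefore $O(|t|\delta\|g\|_{H^{-s}}\|f\|_{H^{s+1}})$, uniformly in $\xi$. The mean value inequality and duality now give
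\[
\|(V_0-V_N)f\|_{H^s}\lesssim N|t|\delta\,\|f\|_{H^{s+1}} \qtq{for every} N>0.
\]

On the other hand, \eqref{free} shows that $V_N$ is the identity on the range of $1-\Pi_N$. Using Proposition~\ref{P:bound} again,
\[
\|(V_N-1)f\|_{H^s}=\|(V_N-1)\Pi_Nf\|_{H^s}\lesssim\|\Pi_Nf\|_{H^s}\leq N^{-1}\|f\|_{H^{s+1}}.
\]
Adding these two estimates and taking the infimum over $N>0$, we obtain
\[
\|(V_0-1)f\|_{H^s}\lesssim\sqrt{|t|\delta}\,\|f\|_{H^{s+1}}.
\]
This proves \eqref{compare}, because $\wt U_0-U_0=(V_0-1)U_0$ and $U_0$ is bounded on $H^{s+1}_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
By \eqref{transport},
\begin{align*}
\wt q_+(t)-q_+(t)=\wt U_0(t)\bigl[\wt q_+(0)-q_+(0)\bigr]&+\bigl[\wt U_0(t)-U_0(t)\bigr](1-\Pi_N)q_+(0)\\
&+\bigl[\wt U_0(t)-U_0(t)\bigr]\Pi_Nq(0).
\end{align*}
By \eqref{bound}, the first and third terms have $H^s$ norms $O(\delta)$ and $O(\|\Pi_Nq(0)\|_{H^s})$. By \eqref{compare}, the second has $H^s$ norm $O(N\sqrt{|t|\delta})$, since $\|(1-\Pi_N)q_+(0)\|_{H^{s+1}}\leq2NA$. As $\wt q-q$ is real-valued, \eqref{stab} follows from \eqref{real}.
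\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $q^0\in H^s$ be real-valued, and let $q_j$ be smooth solutions with $q_j(0)\to q^0$ in $H^s$. Choose $A\geq\sup_j\|q_j(0)\|_{H^s}$. For all $T>0$ and $N\geq1$, Theorem~\ref{T:stab} gives
\[
\limsup_{j,k\to\infty}\ \sup_{|t|\leq T}\|q_j(t)-q_k(t)\|_{H^s}\lesssim\|\Pi_Nq^0\|_{H^s}.
\]
The right side tends to zero as $N\to\infty$, so $q_j$ converges in $C([-T,T];H^s)$ for every $T$. Call the limit $\Phi(q^0)$. Interlacing two approximating sequences shows that it depends only on $q^0$. In particular, $\Phi(q^0)$ is the smooth solution when $q^0\in H^\infty$.

Any real datum of norm at most $A$ is a limit of smooth real data of norm at most $A$, so \eqref{stab} remains true for the solutions given by $\Phi$. Hence, if real data $q^0_j\in H^s$ of norm at most $A$ converge to $q^0$, then
\[
\limsup_{j\to\infty}\ \|\Phi(q^0_j)-\Phi(q^0)\|_{C([-T,T];H^s)}\lesssim\|\Pi_Nq^0\|_{H^s} \qtq{for every} N\geq1.
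\]
Letting $N\to\infty$ shows that $\Phi$ is continuous. It is the only continuous extension because $H^\infty$ is dense in $H^s$. Finally, continuity into $C([-T,T];H^s)$ for every $T$ implies that $(t,q^0)\mapsto\Phi(q^0)(t)$ is jointly continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS}
L.~Abdelouhab, J.~L. Bona, M.~Felland, and J.-C. Saut.
Nonlocal models for nonlinear, dispersive waves.
\emph{Phys. D}, 40(3):360--392, 1989.

\bibitem{ACD}
Y.~Alama~Bronsard, X.~Chen, and M.~Dolbeault.
Spectrally accurate fully discrete schemes for some nonlocal and nonlinear integrable PDEs via explicit formulas.
Preprint \texttt{arXiv:2412.13480}, 2024.

\bibitem{AL}
Y.~Alama~Bronsard and T.~Laurens.
On the convergence of explicit formulas for $L^2$ solutions to the Benjamin--Ono and continuum Calogero--Moser equations.
Preprint \texttt{arXiv:2602.19046}, 2026.

\bibitem{Badreddine}
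R.~Badreddine.
On the global well-posedness of the Calogero--Sutherland derivative nonlinear Schr\"odinger equation.
\emph{Pure Appl. Anal.}, 6, 2024.

\bibitem{BKV}
R.~Badreddine, R.~Killip, and M.~Vi\c{s}an.
Asymptotic stability of Benjamin--Ono multisolitons in $L^2(\R)$.
Preprint \texttt{arXiv:2606.12951}, 2026.

\bibitem{Benjamin}
T.~B. Benjamin.
Internal waves of permanent form in fluids of great depth.
\emph{J. Fluid Mech.}, 29(3):559--592, 1967.

\bibitem{BiagioniLinares}
H.~A. Biagioni and F.~Linares.
Ill-posedness for the derivative Schr\"odinger and generalized Benjamin--Ono equations.
\emph{Trans. Amer. Math. Soc.}, 353(9):3649--3659, 2001.

\bibitem{BockKruskal}
T.~L. Bock and M.~D. Kruskal.
A two-parameter Miura transformation of the Benjamin--Ono equation.
\emph{Phys. Lett. A}, 74(3--4):173--176, 1979.

\bibitem{Chen}
X.~Chen.
Explicit formula for the Benjamin--Ono equation with square integrable and real valued initial data and applications to the zero dispersion limit.
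\emph{Pure Appl. Anal.}, 7, 2025.

\bibitem{DavisAcrivos}
R.~E. Davis and A.~Acrivos.
Solitary internal waves in deep water.
\emph{J. Fluid Mech.}, 29(3):593--607, 1967.

\bibitem{GGM}
L.~Gassot, P.~G\'erard, and P.~D. Miller.
An explicit formula for the solution of the Benjamin--Ono equation and its applications.
Preprint \texttt{arXiv:2610.00770}, 2026.

\bibitem{Gerard}
P.~G\'erard.
An explicit formula for the Benjamin--Ono equation.
\emph{Tunis. J. Math.}, 5(3):593--603, 2023.

\bibitem{GK}
P.~G\'erard and T.~Kappeler.
On the integrability of the Benjamin--Ono equation on the torus.
\emph{Comm. Pure Appl. Math.}, 74(8):1685--1747, 2021.

\bibitem{GKT}
P.~G\'erard, T.~Kappeler, and P.~Topalov.
Sharp well-posedness results of the Benjamin--Ono equation in $H^s(\T,\R)$ and qualitative properties of its solutions.
\emph{Acta Math.}, 231(1):31--88, 2023.

\bibitem{GL}
P.~G\'erard and E.~Lenzmann.
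The half-wave maps equation on $\T$: Global well-posedness in $H^{1/2}$ and almost periodicity.
Preprint \texttt{arXiv:2602.20895}, 2026.

\bibitem{GT}
P.~G\'erard and P.~Topalov.
On the low regularity phase space of the Benjamin--Ono equation.
\emph{EMS Surv. Math. Sci.}, 12:185--214, 2025.

\bibitem{IfrimTataru}
M.~Ifrim and D.~Tataru.
Well-posedness and dispersive decay of small data solutions for the Benjamin--Ono equation.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 52(2):297--335, 2019.

\bibitem{IonescuKenig}
A.~D. Ionescu and C.~E. Kenig.
Global well-posedness of the Benjamin--Ono equation in low-regularity spaces.
\emph{J. Amer. Math. Soc.}, 20(3):753--798, 2007.

\bibitem{Iorio}
R.~J. I\'orio, Jr.
On the Cauchy problem for the Benjamin--Ono equation.
\emph{Comm. Partial Differential Equations}, 11(10):1031--1081, 1986.

\bibitem{KLV}
R.~Killip, T.~Laurens, and M.~Vi\c{s}an.
Sharp well-posedness for the Benjamin--Ono equation.
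\emph{Invent. Math.}, 236(3):999--1054, 2024.

\bibitem{KLV2}
R.~Killip, T.~Laurens, and M.~Vi\c{s}an.
Scaling-critical well-posedness for continuum Calogero--Moser models.
Preprint \texttt{arXiv:2311.12334}, 2023.

\bibitem{KV}
R.~Killip and M.~Vi\c{s}an.
KdV is well-posed in $H^{-1}$.
\emph{Ann. of Math. (2)}, 190(1):249--305, 2019.

\bibitem{KVZ}
R.~Killip, M.~Vi\c{s}an, and X.~Zhang.
Low regularity conservation laws for integrable PDE.
\emph{Geom. Funct. Anal.}, 28(4):1062--1090, 2018.

\bibitem{KochTzvetkov}
H.~Koch and N.~Tzvetkov.
Nonlinear wave interactions for the Benjamin--Ono equation.
\emph{Int. Math. Res. Not.}, (30):1833--1847, 2005.

\bibitem{Molinet}
L.~Molinet.
Global well-posedness in $L^2$ for the periodic Benjamin--Ono equation.
\emph{Amer. J. Math.}, 130(3):635--683, 2008.

\bibitem{MolinetPilod}
L.~Molinet and D.~Pilod.
The Cauchy problem for the Benjamin--Ono equation in $L^2$ revisited.
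\emph{Anal. PDE}, 5(2):365--395, 2012.

\bibitem{Nakamura}
A.~Nakamura.
B\"acklund transform and conservation laws of the Benjamin--Ono equation.
\emph{J. Phys. Soc. Japan}, 47(4):1335--1340, 1979.

\bibitem{Ono}
H.~Ono.
Algebraic solitary waves in stratified fluids.
\emph{J. Phys. Soc. Japan}, 39(4):1082--1091, 1975.

\bibitem{PanTian}
H.-Y. Pan and S.-F. Tian.
Soliton resolution conjecture for the Benjamin--Ono equation in the sharp well-posedness space.
Preprint \texttt{arXiv:2605.25327}, 2026.

\bibitem{Saut}
J.-C. Saut.
Sur quelques g\'en\'eralisations de l'\'equation de Korteweg--de Vries.
\emph{J. Math. Pures Appl. (9)}, 58(1):21--61, 1979.

\bibitem{Talbut}
B.~Talbut.
Low regularity conservation laws for the Benjamin--Ono equation.
\emph{Math. Res. Lett.}, 28(3):889--905, 2021.

\bibitem{Tao}
T.~Tao.
Global well-posedness of the Benjamin--Ono equation in $H^1(\mathbf R)$.
\emph{J. Hyperbolic Differ. Equ.}, 1(1):27--49, 2004.

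\bibitem{Wu}
Y.~Wu.
Simplicity and finiteness of discrete spectrum of the Benjamin--Ono scattering operator.
\emph{SIAM J. Math. Anal.}, 48(2):1348--1367, 2016.

\end{thebibliography}

\end{document}
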